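\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\tcore}{{\text{$t$-core}}}
\newcommand{\md}{\ (\mathrm{mod}\ t)}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Difference operators and alternating polynomials]{Difference operators for partitions and alternating polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A17, 05A19, 05E05, 05E10}
\keywords{Partition, hook length, content, $t$-core, Plancherel measure, difference operator, Vandermonde determinant}

\begin{document}

\begin{abstract}
Dehaye, Han and Xiong proved that products of power sums of hook lengths and contents, restricted to congruence classes modulo $t$ and suitably weighted, are annihilated by a power of the $t$-difference operator. The $t$-Plancherel averages of these products are therefore polynomials. We give a short self-contained proof. It rests on the fact that an alternating polynomial of smaller degree than the Vandermonde determinant is zero.
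\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Goal}
We give a simple proof of the polynomiality theorem of Dehaye, Han and Xiong \cite[Theorem~1.3]{DHX}, restated below as Theorem~\ref{th:main}. The idea is to encode a partition by $N$ integers. The statistic then becomes a polynomial in these integers, the weight is approximated by a product of Vandermonde determinants, and the difference operator is approximated by an operator that lowers degrees. We count degrees and let $N$ tend to infinity.

\subsection{Basic definitions}
We identify a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$, padded with zeros, with its Young diagram. Its size is $|\lambda|$ and its conjugate is $\lambda'$. The box $\square=(i,j)$ has \emph{content} and \emph{hook length}
$$
c_\square=j-i,\qquad h_\square=\lambda_i-j+\lambda'_j-i+1 .
$$
The number of standard Young tableaux of shape $\lambda$ is $f_\lambda$. Throughout, $t$ is a fixed positive integer and $0^0=1$.

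\subsection{$t$-hooks and $t$-Plancherel averages}
To \emph{add a $t$-hook} to $\lambda$ is to attach a border strip of $t$ boxes so that the result is a partition. The contents of these boxes are $t$ consecutive integers. In the 01-sequence of $\lambda$ used in \cite{DHX}, whose 0's lie at the positions $\lambda_i-i$, this operation exchanges a 0 with a 1 lying $t$ places to its right.

Write $\lambda\geq_t\mu$ if $\lambda$ can be reached from $\mu$ by adding $t$-hooks one at a time, and let $F_{\lambda/\mu}$ be the number of ways to do so, with $F_{\mu/\mu}=1$. A \emph{$t$-core} is a partition from which no $t$-hook can be removed. For each $\lambda$ there is exactly one $t$-core $\mu$ with $\lambda\geq_t\mu$, denoted by $\lambda_\tcore$ (see \cite[I.1, Example~8]{Macdonald}). Put
$$
G_\lambda=\prod_{\substack{\square\in\lambda\\ h_\square\equiv0\md}}\frac1{h_\square}.
$$
For a $t$-core $\mu$, the \emph{$t$-Plancherel measure} of \cite{DHX} gives weight $F_{\lambda/\mu}G_\lambda$ to each $\lambda\geq_t\mu$ with $|\lambda/\mu|=nt$. For $t=1$ this is the Plancherel weight $f_\lambda^2/n!$.

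\subsection{Polynomiality of Plancherel averages}
The following result settled a conjecture of Han \cite{Han} in a more general form.

\begin{thm}[Stanley \cite{Stanley}]\label{th:stanley}
For any symmetric functions $Q_1$ and $Q_2$,
$$
\frac1{n!}\sum_{|\lambda|=n}f_\lambda^2\,Q_1(h_\square^2:\square\in\lambda)\,Q_2(c_\square:\square\in\lambda)
$$
is a polynomial in $n$.
\end{thm}

Stanley's proof uses the representation theory of the symmetric group. Olshanski \cite{Olshanski} gave two further proofs of the content case. One deduces it from the theory of shifted Schur functions, and the other uses Kerov's corner coordinates. Han and Xiong \cite{HX} combined corner coordinates with a difference operator, and Dehaye, Han and Xiong \cite{DHX} extended this method to every $t$ through the Littlewood decomposition. Recently Han and Xiong \cite{HXGelfand} obtained an analogue of Theorem~\ref{th:stanley} for the Gelfand measure, using commutators with particle-shift operators to lower degrees.

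\subsection{Difference operators and main result}
For a function $f$ of partitions, set
$$
U_tf(\lambda)=\sum_{\lambda^+}f(\lambda^+),\qquad D_t=U_t-1,
$$
where $\lambda^+$ runs over the partitions obtained from $\lambda$ by adding one $t$-hook. Thus $D_t$ is the \emph{$t$-difference operator} of \cite{DHX}, and by the definition of $F_{\nu/\lambda}$,
\begin{equation}\label{eq:Un}
U_t^nf(\lambda)=\sum_{\substack{\nu\geq_t\lambda\\|\nu/\lambda|=nt}}F_{\nu/\lambda}\,f(\nu).
\end{equation}

\begin{thm}\label{th:main}
Given nonnegative integers $u',v',j_u,j'_v,k_u,k'_v$, let
\begin{equation}\label{eq:g}
g(\lambda)=\Biggl(\prod_{u=1}^{u'}\sum_{\substack{\square\in\lambda\\h_\square\equiv\pm j_u\md}}h_\square^{2k_u}\Biggr)
\Biggl(\prod_{v=1}^{v'}\sum_{\substack{\square\in\lambda\\c_\square\equiv j'_v\md}}c_\square^{k'_v}\Biggr)
\end{equation}
and
$$
d=\sum_{u=1}^{u'}(2k_u+1)+\sum_{v=1}^{v'}(k'_v+1).
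$$
Then
\begin{equation}\label{eq:main}
D_t^{d+1}\bigl(G_\lambda\,g(\lambda)\bigr)=0
\end{equation}
for every partition $\lambda$. Moreover, for every partition $\mu$,
$$
P(n)=\sum_{\substack{\lambda\geq_t\mu\\|\lambda/\mu|=nt}}F_{\lambda/\mu}\,G_\lambda\,g(\lambda)\qquad(n\geq0)
$$
is a polynomial in $n$ of degree at most $d$.
\end{thm}

When $\mu$ is a $t$-core, $\lambda\geq_t\mu$ means $\lambda_\tcore=\mu$. So Theorem~\ref{th:main} contains \cite[Theorem~1.3]{DHX}, and shows that the exponent $r$ there can be taken to be $d+1$, whatever the core. This exponent is not optimal in general; see \cite{HX} for sharper bounds when $t=1$. The case $t=1$, $\mu=\emptyset$ gives Theorem~\ref{th:stanley} by linearity.

\subsection{Comparison with earlier arguments}
The proof in \cite{DHX} imports several identities for corner power sums from \cite{HX}, determines how the hook lengths change when a box is added to one of the $t$-quotients, and ends with a double induction over a class of admissible functions. The proof below uses no quotients, corners, tableaux or symmetric function theory. It does not even need the identity $D_tG_\lambda=0$, which comes out as the case $g=1$.

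The ingredients are classical. Lemma~\ref{th:multiset}, and its use to express even powers of hook lengths symmetrically in the shifted parts, come from Stanley's proof \cite[Section~4]{Stanley}. The case $p=1$ of Lemma~\ref{th:degree} is the harmonicity of the Vandermonde determinant, familiar from non-colliding random walks \cite{KOR}. Obtaining the Plancherel measure as a limit of ensembles with finitely many particles is also a standard device \cite{Johansson}. The passage from \eqref{eq:main} to the polynomiality of $P(n)$ is the one in \cite{HX,DHX}. Our contribution is to observe that a degree count and this limit together give the whole theorem.

\section{Partitions and $\beta$-numbers}\label{sec:beta}

The \emph{$\beta$-numbers} of a partition $\nu$ with at most $N$ parts are the integers $\nu_i+N-i$ for $1\leq i\leq N$. Any $N$ distinct nonnegative integers are the $\beta$-numbers of exactly one such partition. After a shift by $N$, the description of $t$-hooks by 01-sequences reads as follows (see also \cite[I.1, Example~8]{Macdonald}).
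\begin{itemize}
\item[$(*)$] If $|\nu|+t\leq N$, the partitions $\nu^+$ are obtained, each once, by replacing a $\beta$-number $y$ of $\nu$ with $y+t$, where $y+t$ is not already a $\beta$-number.
\end{itemize}

Hook lengths and contents are read from the $\beta$-numbers through a well-known identity \cite[Lemma~4.1]{Stanley}, whose proof we include.

\begin{lem}\label{th:multiset}
Let $x_1,\ldots,x_N$ be the $\beta$-numbers of $\nu$, in any order. Then, as multisets,
\begin{align}
\biguplus_{i=1}^N\{1,\ldots,x_i\}
&=\{h_\square:\square\in\nu\}\uplus\{|x_i-x_l|:i<l\}\label{eq:hooks}\\
&=\{N+c_\square:\square\in\nu\}\uplus\biguplus_{i=1}^N\{1,\ldots,N-i\}.\label{eq:contents}
\end{align}
\end{lem}

\begin{proof}
We may assume that $x_i=\nu_i+N-i$. The $\nu_i$ hook lengths in row $i$ are distinct elements of $\{1,\ldots,x_i\}$, and so are the $N-i$ differences $x_i-x_l$ with $l>i$. The two families are disjoint, because
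$$
h_{(i,j)}-(x_i-x_l)=(\nu_l-j)+(\nu'_j-l)+1
$$
is positive if $(l,j)\in\nu$ and negative otherwise. Together they have $x_i$ elements, which proves \eqref{eq:hooks}. For \eqref{eq:contents}, note that the values of $N+c_\square$ in row $i$ are $N-i+1,\ldots,x_i$.
\end{proof}

\section{Alternating polynomials and the $t$-difference operator}\label{sec:alt}

Fix a partition $\lambda$ and a positive integer $N\geq|\lambda|$, and put $b_i=\lambda_i+N-i$. Write $i\sim l$ if $b_i\equiv b_l\pmod t$. We call a polynomial in $x=(x_1,\ldots,x_N)$ \emph{symmetric} (resp.\ \emph{alternating}) if it is unchanged (resp.\ changes sign) whenever two variables $x_i,x_l$ with $i\sim l$ and $i\neq l$ are exchanged. The basic alternating polynomial is the product of Vandermonde determinants
$$
V(x)=\prod_{i<l,\ i\sim l}(x_i-x_l).
$$
With $e_1,\ldots,e_N$ the unit vectors, define
$$
SA(x)=\sum_{i=1}^NA(x+te_i).
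$$
The operator $S$ commutes with permutations of the variables, so it sends alternating polynomials to alternating polynomials. The next lemma is the heart of the proof.

\begin{lem}\label{th:degree}
If $p$ is a symmetric polynomial of degree at most $d$, then
$$
(S-N)^{d+1}(pV)=0.
$$
\end{lem}

\begin{proof}
Since $(S-N)A(x)=\sum_i\bigl(A(x+te_i)-A(x)\bigr)$, the operator $S-N$ lowers the total degree. Hence $(S-N)^{d+1}(pV)$ is an alternating polynomial of degree less than $\deg V$. An alternating polynomial vanishes on each hyperplane $x_i=x_l$ with $i<l$ and $i\sim l$, and so is divisible by $V$. This one must therefore be zero.
\end{proof}

We now relate $S$ to the addition of $t$-hooks. Let $\nu\geq_t\lambda$ with $|\nu|\leq N$. By $(*)$, the $\beta$-numbers of $\nu$ can be listed in exactly one way as a vector $x(\nu)=(x_1,\ldots,x_N)$ such that
$$
x_i\equiv b_i\pmod t\ \text{ for all }i,\qquad x_i>x_l\ \text{ whenever $i<l$ and $i\sim l$}.
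$$
For a polynomial $A$, write $A[\nu]=A(x(\nu))$. Note that $V[\nu]>0$.

\begin{lem}\label{th:walk}
If $A$ is alternating and $|\lambda|+nt\leq N$, then
$$
(S^nA)[\lambda]=\sum_{\substack{\nu\geq_t\lambda\\|\nu/\lambda|=nt}}F_{\nu/\lambda}\,A[\nu].
$$
\end{lem}

\begin{proof}
Let $\nu\geq_t\lambda$ with $|\nu|+t\leq N$, and let $x=x(\nu)$. If $x_i+t=x_l$ for some $l$, then $i\sim l$ and $A(x+te_i)=0$. Otherwise $x+te_i$ lists the $\beta$-numbers of a partition $\nu^+$. A step of length $t$ cannot jump over a congruent coordinate, so $x+te_i=x(\nu^+)$. By $(*)$ we obtain $(SA)[\nu]=\sum_{\nu^+}A[\nu^+]$. As $SA$ is again alternating, the lemma follows by induction on $n$.
\end{proof}

{\it Example}. Take $t=2$, $\lambda=\emptyset$ and $N=4$. Then $x(\lambda)=(3,2,1,0)$ and $V=(x_1-x_3)(x_2-x_4)$. Adding $2$ to one coordinate gives
$$
(5,2,1,0),\quad(3,4,1,0),\quad(3,2,3,0),\quad(3,2,1,2).
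$$
The first two vectors encode the partitions $(2)$ and $(1,1)$. The values of $V$ at the four vectors are $8,8,0,0$. Their sum is $4V[\emptyset]$, as Lemma~\ref{th:degree} predicts for $p=1$.

\section{Contents, hook lengths and proof of the main result}\label{sec:proof}

We keep the notation of Section~\ref{sec:alt}. Lemma~\ref{th:multiset} has two consequences, one for the statistic $g$ and one for the weight $G$.

\begin{lem}\label{th:poly}
Let $g$ and $d$ be as in Theorem~\ref{th:main}. There is a symmetric polynomial $p$ of degree at most $d$ such that $g(\nu)=p[\nu]$ for all $\nu\geq_t\lambda$ with $|\nu|\leq N$.
\end{lem}

\begin{proof}
It suffices to treat a single factor of \eqref{eq:g}. Let $x=x(\nu)$. By \eqref{eq:hooks} and \eqref{eq:contents},
\begin{align*}
\sum_{\substack{\square\in\nu\\h_\square\equiv\pm j\md}}h_\square^{2k}
&=\sum_{i=1}^N\ \sum_{\substack{1\leq m\leq x_i\\m\equiv\pm j\md}}m^{2k}
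\ -\sum_{\substack{i<l\\b_i-b_l\equiv\pm j\md}}(x_i-x_l)^{2k},\\
\sum_{\substack{\square\in\nu\\c_\square\equiv j\md}}c_\square^{k}
&=\sum_{i=1}^N\ \sum_{\substack{1\leq m\leq x_i\\m-N\equiv j\md}}(m-N)^{k}\ -\ C,
\end{align*}
where $C$ does not depend on $\nu$.

Each sum over $m$ is a sum of powers along arithmetic progressions of difference $t$. As $x_i$ ranges over the nonnegative integers congruent to $b_i$, it is therefore a polynomial in $x_i$, of degree at most $2k+1$ in the first line and at most $k+1$ in the second. This polynomial depends only on the residue of $b_i$, so both sums over $i$ are symmetric.

In the sum over $i<l$, neither the condition $b_i-b_l\equiv\pm j$ nor the summand depends on the order of $i$ and $l$, and the condition involves only residues. So this sum is symmetric too, and its degree is at most $2k$.
\end{proof}

\begin{lem}\label{th:weight}
If $\nu\geq_t\lambda$ and $|\nu|=|\lambda|+nt\leq N$, then
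$$
\frac{V[\nu]}{N^nV[\lambda]}=\frac{G_\nu}{G_\lambda}\prod_{\substack{\square\in\nu/\lambda\\N+c_\square\equiv0\md}}\Bigl(1+\frac{c_\square}N\Bigr).
$$
\end{lem}

\begin{proof}
Multiply together the multiples of $t$ in \eqref{eq:hooks}, and do the same in \eqref{eq:contents}. This gives
$$
\frac{V[\nu]}{G_\nu}=K\prod_{\substack{\square\in\nu\\N+c_\square\equiv0\md}}(N+c_\square),
$$
with $K>0$ independent of $\nu$. Divide by the same identity for $\lambda$. Each added $t$-hook has $t$ consecutive contents, so exactly $n$ factors $N+c_\square$ remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\lambda$, put $r=d+1$, and let $N\geq|\lambda|+rt$. Take $p$ as in Lemma~\ref{th:poly}. By Lemma~\ref{th:degree}, $(S-N)^r(pV)[\lambda]=0$. Expanding by the binomial theorem and applying Lemma~\ref{th:walk} to $A=pV$, we get
$$
\sum_{n=0}^r(-N)^{r-n}\binom rn\sum_{\substack{\nu\geq_t\lambda\\|\nu/\lambda|=nt}}F_{\nu/\lambda}\,g(\nu)\,V[\nu]=0.
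$$
Divide by $N^rV[\lambda]/G_\lambda$. By Lemma~\ref{th:weight},
\begin{equation}\label{eq:finiteN}
\sum_{n=0}^r(-1)^{r-n}\binom rn\sum_{\substack{\nu\geq_t\lambda\\|\nu/\lambda|=nt}}F_{\nu/\lambda}\,G_\nu\,g(\nu)
\prod_{\substack{\square\in\nu/\lambda\\N+c_\square\equiv0\md}}\Bigl(1+\frac{c_\square}N\Bigr)=0.
\end{equation}
This is a finite sum in which only the products depend on $N$, and each product tends to $1$ as $N\to\infty$. By \eqref{eq:Un}, the limit of the left-hand side is $(U_t-1)^r(Gg)(\lambda)$. This proves \eqref{eq:main}.

Finally, \eqref{eq:Un} and \eqref{eq:main} give, for every $n\geq0$,
$$
P(n)=(1+D_t)^n(Gg)(\mu)=\sum_{k=0}^d\binom nkD_t^k(Gg)(\mu),
$$
which is a polynomial in $n$ of degree at most $d$.
\end{proof}

Identity \eqref{eq:finiteN} also yields a one-parameter extension.

\begin{cor}
For every $w\in\mathbb C$, Theorem~\ref{th:main} remains true when $G_\lambda$ is replaced by
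$$
G^{(w)}_\lambda=G_\lambda\prod_{\substack{\square\in\lambda\\c_\square\equiv0\md}}(1+wc_\square).
$$
\end{cor}

\begin{proof}
For fixed $\lambda$, the quantity $D_t^{d+1}(G^{(w)}g)(\lambda)$ is a polynomial in $w$. Multiplying \eqref{eq:finiteN} by $G^{(1/N)}_\lambda/G_\lambda$ shows that it vanishes at $w=1/N$ for every large multiple $N$ of $t$. Hence it is identically zero, and the statement about $P(n)$ follows as before.
\end{proof}

\end{document}
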